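# Unique Reflections and Two-Point Homogeneous Metric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-point homogeneous metric spaces in which any two distinct points are fixed by exactly one non-trivial isometry. Lebedeva and Petrunin asked whether a complete geodesic space of this kind is a Euclidean or Lobachevsky plane. We show that it need not be: every finite group is the stabilizer of a unit vector in the full isometry group of an infinite-dimensional transitive Banach space. On the other hand, we show that the answer is positive, even without completeness, if one reflection fixes exactly a line.

*2020 Mathematics Subject Classification:* 51F99; 46B04; 53C70; 20E08

## 1 Introduction

The Euclidean and Lobachevsky planes can be recognized among metric spaces by their isometries. We are interested in how much homogeneity such a characterization needs. All isometries in this article are surjective, all vector spaces are real, and a Lobachevsky plane may have any constant negative curvature. A *line* in a metric space is an isometric copy of $\mathbb R$. A space is *geodesic* if any two points are joined by an isometric copy of an interval.

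**Definition 1.1.** Let $(M,d)$ be a metric space with at least two points.

1. The space is *$n$-point homogeneous* if every distance preserving map between subsets with at most $n$ points extends to an isometry of $M$.
2. The space satisfies the *unique reflection axiom* if any two distinct points are fixed by exactly one isometry different from the identity. These isometries are called *reflections*.

Connected locally compact two-point homogeneous spaces were classified by Wang [16] and Tits [15]. Lebedeva and Petrunin [9] proved, with no compactness or completeness assumption, that *a three-point homogeneous geodesic space satisfying the unique reflection axiom is isometric to a Euclidean or Lobachevsky plane*. They also sketched a non-closed subspace of $L^4[0,1]$ that is two-point homogeneous and satisfies the axiom. They left open whether two-point homogeneity suffices for complete spaces. We answer this question in the negative.

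**Theorem 1.2.** *There is a complete, uniquely geodesic, two-point homogeneous metric space that satisfies the unique reflection axiom and is not locally compact.*

Our space is a Banach space. We recall that a Banach space is *transitive* if its linear isometries act transitively on the unit sphere. Isometries of Banach spaces are affine by the Mazur–Ulam theorem. Thus a transitive Banach space is two-point homogeneous, and the isometries fixing two distinct points form a group isomorphic to the stabilizer of a unit vector.

The classical non-Hilbert transitive spaces are certain non-separable $L^p$-spaces and ultrapowers, see the survey [4]. Lusky [10] showed how to enlarge a Banach space so that it acquires many isometries. These constructions give no upper bound on stabilizers. In the opposite direction, Jarosz [8] and Ferenczi and Galego [5] realized prescribed small groups as full isometry groups, but these groups are not transitive. Our first main result achieves both properties at once. We write $\mathfrak c$ for the cardinality of the continuum.

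**Theorem 1.3.** *Let $H$ be a finite group and let $1<p<\infty$, $p\neq2$. There are a probability space $\Omega$ and a closed subspace $X\subset L^p(\Omega)$ of density character $\mathfrak c$ such that:*

1. *The space $X$ is transitive.*
2. *The stabilizer of each unit vector in the group of all linear isometries of $X$ is isomorphic to $H$.*

Subspaces of $L^p$ are uniformly convex and hence uniquely geodesic. So Theorem 1.2 is the case $H=\mathbb Z_2$ of Theorem 1.3.

**Remark 1.4.** For trivial $H$, the isometry group acts simply transitively on the unit sphere. Fix a unit vector $e$ and let $g_x$ be the linear isometry mapping $e$ to $x/\|x\|$. Then $x\cdot y:=\|x\|g_x(y)$, with $0\cdot y:=0$, makes $X$ an infinite-dimensional near-field with a complete multiplicative norm.

**Remark 1.5.** Our spaces are not separable. A separable infinite-dimensional Banach space with properties (1) and (2) would be a counterexample to Mazur's rotation problem, see [4]. We do not decide whether the space in Theorem 1.2 can be separable.

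The unique reflection axiom does not say what the fixed set of a reflection is. Our second main result shows that this is the only missing condition.

**Theorem 1.6.** *Suppose $M$ is a two-point homogeneous metric space satisfying the unique reflection axiom. Then the following conditions are equivalent:*

1. *The fixed set of some reflection is a line.*
2. *The space $M$ is geodesic and three-point homogeneous.*
3. *The space $M$ is isometric to a Euclidean or Lobachevsky plane.*

The implication (2)$\Rightarrow$(3) is the theorem from [9] quoted above, and (3)$\Rightarrow$(1) is clear. We prove (1)$\Rightarrow$(2).

Let us indicate the origin of the methods. We join orbits one at a time by HNN extensions, as Rips, Segev and Tent [12] do for sharply $2$-transitive groups. We exclude unwanted isometries by a diagonal argument of length $\mathfrak c$, a device familiar from constructions of rigid topological spaces, see [6]. The invariant used there rests on the equimeasurability theorem of Plotkin and Rudin [7, 11, 13]. The use of perpendiculars and feet in the proof of Theorem 1.6 follows the tradition of Bachmann [1] and Busemann [3].

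**Outline of the article.** In Section 2, we introduce parallel planes in subspaces of $L^p$ and a cardinal invariant of planes. In Section 3, we extend group actions to larger spaces while keeping all stabilizers finite. We prove Theorem 1.3 in Section 4. Section 5 contains the proof of Theorem 1.6 and can be read independently.

## 2 Isometries of subspaces of $L^p$

In this section, we set up the class of spaces in which the construction takes place. We fix $1<p<\infty$, $p\ne2$, and we write $\operatorname{dens}$ for the density character.

### 2.1 Non-vanishing spaces

**Definition 2.1.** Let $(\Omega,\mu)$ be a probability space. A closed subspace $X\subset L^p(\Omega,\mu)$ is *non-vanishing* if every non-zero $x\in X$ is different from zero almost everywhere.

Let $a$ be a unit vector of a non-vanishing space $X$. The map $z\mapsto z/a$ identifies $X$ isometrically with a non-vanishing subspace of $L^p(\Omega,|a|^p\mu)$ containing the constant $1$. Moreover,
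$$a^*(z):=\int\frac za\,|a|^p\,d\mu \tag{2.1}$$
is the unique functional of norm one on $X$ with $a^*(a)=1$, because the norm is smooth. So $a^*$ depends only on $a$ and on the norm. By strict convexity, $|a^*(b)|<1$ for unit vectors $b\neq\pm a$.

On a product of probability spaces, we denote by $\mathbb E_J$ the integration over all coordinates outside a set $J$. These operators are contractions of $L^p$. They converge strongly to the identity along the finite sets $J$.

**Lemma 2.2.** *Let $E_i\subset L^p(\Omega_i)$, $i\in I$, be non-vanishing spaces containing $1$. Then the closed span in $L^p(\prod_i\Omega_i)$ of the finite products $\prod_i x_i(\omega_i)$, $x_i\in E_i$, is non-vanishing.*

*Proof.* Let $z$ be in this span and let $\chi$ be the indicator function of $\{z=0\}$. For each $i$, the function $z$ lies in the closed subspace $L^p(\prod_{j\ne i}\Omega_j;E_i)$. Hence almost every slice of $\chi$ in the variable $\omega_i$ is constant, and integration over $\omega_i$ does not change $\chi$. It follows that $\mathbb E_J\chi$ is constant for each finite $J$. Thus $\chi$ is constant. $\square$

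### 2.2 Parallel planes

By a *plane* we mean, in Sections 2–4, a two-dimensional linear subspace.

**Definition 2.3.** Let $X$ be a non-vanishing space.

1. Two planes $P,Q\subset X$ are *parallel*, written $P\parallel Q$, if $Q=mP$ for a measurable function $m$.
2. For a plane $P$ with a basis $x,y$, we put
$$S_X(P):=\{(u,w)\in X^2: uy=wx\},\qquad \kappa_X(P):=\operatorname{dens}S_X(P).$$

Parallelism is an equivalence relation. The elements of $S_X(P)$ are the pairs $(mx,my)$ with $mP\subset X$. If such a pair is non-zero, then $m\ne0$ almost everywhere, and $mP$ is a plane parallel to $P$. A change of basis transforms $S_X(P)$ by a linear automorphism of $X^2$. So $\kappa_X(P)$ is well defined, and parallel planes have the same $\kappa_X$.

A linear relation among the four products below is the same as an equality $uy=wx$ with $u,w\in\langle x',y'\rangle$. Therefore, for two planes,
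$$\langle x,y\rangle\parallel\langle x',y'\rangle\iff xx',\ xy',\ yx',\ yy'\ \text{ are linearly dependent.}\tag{2.2}$$

**Proposition 2.4.** *Each linear isometry $T$ of a non-vanishing space $X$ preserves parallelism and satisfies $\kappa_X(TP)=\kappa_X(P)$.*

*Proof.* The argument also applies to $T^{-1}$, so it suffices to show that $uy=wx$ with $\|x\|=1$ implies $Tu\,Ty=Tw\,Tx$. Consider the triples
$$f=(y/x,\,u/x,\,w/x),\qquad f'=(Ty/Tx,\,Tu/Tx,\,Tw/Tx)$$
and the probability measures $\nu=|x|^p\mu$ and $\nu'=|Tx|^p\mu$. Since $T$ is an isometry,
$$\int\Big|1+\sum c_jf_j\Big|^pd\nu=\int\Big|1+\sum c_jf'_j\Big|^pd\nu'\qquad\text{for all }c\in\mathbb R^3.\tag{2.3}$$

If $p$ is not an even integer, the equimeasurability theorem states that (2.3) forces $f$ and $f'$ to have the same joint distribution; see [11, 13], and [7] for real scalars. If $p\geq4$ is even, both sides of (2.3) are polynomials in $c$, and so all mixed moments of order at most four agree. In both cases,
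$$\int(f_1'f_2'-f_3')^2d\nu'=\int(f_1f_2-f_3)^2d\nu=0.\qquad\square$$

### 2.3 Free extensions

**Definition 2.5.** Let $X\subset L^p(\Omega)$ and $E_i\subset L^p(\Omega_i)$, $i\in I$, be non-vanishing spaces containing $1$. Let $V_i\subset X$ be subspaces of dimension one or two. The corresponding *free extension of $X$ along the subspaces $V_i$* is the closed span $X'\subset L^p(\Omega\times\prod_i\Omega_i)$ of $X$ and of all products $v\xi$ with $v\in V_i$, $\xi\in E_i$.

We denote by $\pi$ the integration over all the variables $\omega_i$. We define $\pi_i$ by requiring that $\pi+\pi_i$ is the integration over all $\omega_j$ with $j\neq i$.

**Lemma 2.6.** *Let $X'$ be a free extension of $X$. Then:*

1. *The space $X'$ is non-vanishing and $\pi$ projects it onto $X$.*
2. *For $z\in X'$ and $\varepsilon>0$, only finitely many $i$ satisfy $\|\pi_iz\|>\varepsilon$. If all $\pi_iz$ vanish, then $z\in X$.*
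3. *If a plane $P\subset X$ is not parallel to any two-dimensional $V_i$, then $S_{X'}(P)=S_X(P)$.*

*Proof.* Claim (1) follows from Lemma 2.2 and the equality $\pi(v\xi)=v\int\xi$.

The operator $\pi_i$ has norm at most two. It vanishes on $X$ and on the generators with index different from $i$, and it maps a generator $v\xi$ with index $i$ to $v(\xi-\int\xi)$. Approximating $z$ by finite sums of generators gives the first part of Claim (2). For finite $J\subset I$, the operator $\pi+\sum_{i\in J}\pi_i$ agrees on $X'$ with the integration over the $\omega_j$, $j\notin J$. These operators converge to the identity, which gives the second part.

Let $x,y$ be a basis of $P$ and let $uy=wx$ for $u,w\in X'$. Since $x$ and $y$ do not depend on the new variables, $(\pi_iu)y=(\pi_iw)x$. For almost every $\omega_i$, the slices of $\pi_iu$ and $\pi_iw$ lie in $V_i$ and form an element of $S_X(P)$. If this element were non-zero, $V_i$ would contain a plane parallel to $P$. Thus $\pi_iu=\pi_iw=0$ for all $i$, and Claim (3) follows from Claim (2). $\square$

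## 3 Extensions of group actions and the finiteness of stabilizers

We describe here the three operations used in the construction. The first joins two orbits, the second enlarges $S_X(P)$ for chosen planes, and the third is the passage to a limit.

### 3.1 Admissible pairs

We fix a finite group $H$ and put $G_0:=\{\pm1\}\times H$.

**Definition 3.1.** An *admissible pair* $(X,G)$ consists of a non-vanishing space $X$ containing $e:=1$ and a group $G\supset G_0$ acting on $X$ by linear isometries, such that:

- (A1) The element $-1$ is central and acts as $-\mathrm{id}$, and $H$ fixes $e$.
- (A2) Each finite subgroup of $G$ is conjugate to a subgroup of $G_0$.
- (A3) The stabilizer $G_z$ of each $z\neq0$ is finite.

A subgroup fixing a non-zero vector does not contain $-1$. If it is finite, then it embeds into $H$ by (A1) and (A2). This has two consequences. Firstly, $G_e=H$ in each admissible pair. Secondly, in the presence of (A1) and (A2), condition (A3) holds as soon as all *finitely generated* subgroups of the stabilizers are finite, because their orders are then bounded by $|H|$.

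**Example 3.2.** Take the span of independent standard Gaussian variables $\gamma$, $\gamma'$ and $\gamma_h$, $h\in H$. Its $L^p$-norm is Euclidean. Let $H$ fix $\gamma,\gamma'$ and permute the $\gamma_h$ by left multiplication. Dividing by the unit vector $\gamma/\|\gamma\|$ as in Section 2.1, we obtain an admissible pair $(X_0,G_0)$ with $\dim X_0\geq3$.

If linear forms satisfy $uy=wx$ and $x,y$ are independent, then $(u,w)$ is a constant multiple of $(x,y)$ by unique factorization. Hence $\dim S_{X_0}(P)=1$ for every plane $P\subset X_0$.

**Definition 3.3.** An admissible pair $(X',G')$ is an *extension* of an admissible pair $(X,G)$ if $X'$ is a free extension of $X$, $G\subset G'$, and:

- (E1) The action of $G$ on $X'$ extends its action on $X$ and commutes with $\pi$.
- (E2) For $g\in G'\setminus G$, no plane in $gX$ is parallel to a plane in $X$.

### 3.2 Extensions that join two orbits

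The following proposition is the main step towards Theorem 1.3.

**Proposition 3.4.** *Let $(X,G)$ be admissible and let $x\in X\setminus Ge$ be a unit vector. Then there is an extension $(X',G')$ along one-dimensional subspaces such that $x\in G'e$. Moreover, $|G'|\le|G|+\aleph_0$ and $\operatorname{dens}X'\le\operatorname{dens}X+|G'|$.*

*Proof.* **The group.** The stabilizer of $\mathbb Rx$ is the finite group $C=\{\pm1\}\times G_x$. Choose an embedding $\varphi\colon C\to G_0$ with $\varphi(-1)=-1$ and $\varphi(G_x)\subset H$. Then $c$ acts on $x$ by the same sign as $\varphi(c)$ acts on $e$. We form the HNN extension
$$G':=\langle G,t\mid t\varphi(c)t^{-1}=c,\ c\in C\rangle .$$
It contains $G$, and $-1$ is central in it.

We use the following facts from [14, Chapter I]. The graph with vertices $G'/G$ and edges $G'/C$, where the edge $gC$ goes from $gG$ to $gtG$, is a tree. Each finite subgroup of $G'$ fixes a vertex. An element with no fixed vertex translates a bi-infinite path, its axis. A finitely generated subgroup fixes a vertex if each of its elements does. In particular, (A2) holds for $G'$.

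**The norm.** Consider the induced module
$$\mathbb R[G']\otimes_{\mathbb R[G]}X=\bigoplus_vX_v,\qquad X_{gG}:=g\otimes X.$$
Each $X_v$ carries the norm of $X$. The edge $gC$ determines the pair of unit vectors $(g\otimes x,\ gt\otimes e)$ up to a common sign. We fix a sign for each edge. For adjacent vertices $u,v$, we denote the resulting vectors by $a_{uv}\in X_u$ and $a_{vu}\in X_v$. For arbitrary $u\neq v$, we put $a_{uv}:=a_{uu'}$, where $u'$ is the neighbour of $u$ in the direction of $v$.

For a finite subtree $F$, we define a linear map
$$j_F\colon\bigoplus_{v\in F}X_v\to\bigotimes_{u\in F}X_u,\qquad j_F(z):=z\otimes\bigotimes_{u\in F\setminus\{v\}}a_{uv}\quad\text{for }z\in X_v.$$
A choice of coset representatives identifies the tensor product with a subspace of $L^p(\Omega^F)$. The resulting norm does not depend on this choice, because by Fubini's theorem an isometry applied to one factor preserves it.

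We put $\|z\|:=\|j_F(z)\|$. Adding a vertex adjacent to $F$ tensors $j_F$ with a fixed unit vector, so we obtain a seminorm on the whole induced module. On each $X_v$, it is the given norm.

For each edge of $F$ and each $v\in F$, exactly one of the two vectors of the edge occurs among the factors $a_{uv}$, namely the one at the end farther from $v$. So changing the sign of an edge replaces $j_F$ by $-j_F$. The seminorm therefore depends on no choices and is $G'$-invariant.

Let $X'$ be the completion of the quotient by the vectors of seminorm zero. We identify $X$ with $X_o$ for the vertex $o:=G$. For adjacent $u,v\in F$ we have $j_F(a_{uv})=j_F(a_{vu})$. Hence $te=x$ holds in $X'$. Condition (A1) and the cardinality bounds are clear.

**The realization as a free extension.** For $u\ne o$, we equip the $u$th copy of $\Omega$ with the measure $|a_{uo}|^p\mu$. For $F\ni o$, we divide $j_F$ by $\prod_{u\in F\setminus\{o\}}a_{uo}$. These maps are compatible and embed $X'$ isometrically into $L^p$ of the product over all vertices. The embedding is the identity on $X$. If $o=v_0,v_1,\dots,v_n=v$ is a path with $n\geq1$, then $z\in X_v$ becomes
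$$a_{ov}(\omega_o)\cdot\prod_{k=1}^{n-1}\frac{a_{v_kv}}{a_{v_ko}}(\omega_{v_k})\cdot\frac{z}{a_{vo}}(\omega_v).\tag{3.1}$$

For a neighbour $i$ of $o$, put $V_i:=\mathbb Ra_{oi}$. Let $E_i$ be the closed span of the functions (3.1) with $v_1=i$ and with the first factor omitted. These functions depend only on the variables of the branch through $i$. The space $E_i$ contains $1$ and is non-vanishing by Lemma 2.2. Thus $X'$ is a free extension of $X$ along the $V_i$.

By (2.1), the projection $\pi$ maps (3.1) to
$$a_{vo}^*(z)\prod_{k=1}^{n-1}a_{v_ko}^*(a_{v_kv})\cdot a_{ov}.$$
This expression is independent of the signs and of the coset representatives, which gives (E1). Further, $\pi_iz=z-\pi z$ if $v_1=i$, and $\pi_iz=0$ otherwise. Hence
$$g\pi_i=\pi_{gi}\,g\qquad\text{for }g\in G.\tag{3.2}$$

If $g\notin G$, then $gX=X_v$ for some $v\ne o$. By (3.1), this space consists of the functions $m\cdot z(\omega_v)$ for one function $m$ that is non-zero almost everywhere. Since $\omega_o$ and $\omega_v$ are independent variables, the four products in (2.2) formed from a plane in $X$ and a plane in $X_v$ are linearly independent. This gives (E2).

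**The stabilizers.** We first show that an element $g\in G'$ with no fixed vertex fixes no non-zero vector. After a conjugation, we may assume that $o$ lies on the axis of $g$. For a vertex $u$ of the axis, let $u_-$ and $u_+$ be the preceding and the following vertex, and put
$$c_u:=|a^*_{uu_-}(a_{uu_+})|\le1 .$$
We have $c_{gu}=c_u$, and $c_u=1$ only if $a_{uu_-}=\pm a_{uu_+}$.

The edges leaving $o$ carry the vectors $\pm hx$ for $hC\in G/C$, and the edges entering $o$ carry vectors from $Ge$. Recall that $C$ is the whole stabilizer of $\mathbb Rx$ and that $x\notin Ge$. So two different edges at a vertex can carry proportional vectors only if both enter it. This cannot happen at two consecutive vertices of the axis. Hence the product $\theta$ of the numbers $c_u$ over one period satisfies $\theta<1$.

Fix a finite subtree $F\ni o$ and a vector $w\in X_v$. There is $n_0$ such that, for $n>n_0$, the path from $o$ to $g^nv$ has $n-n_0$ full periods of the axis among its interior vertices outside $F$. The factors of (3.1) depend on different variables, and integrating the factor at such a vertex $u$ gives $\pm c_u$. Therefore
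$$\|\mathbb E_F\,g^nw\|\le\theta^{\,n-n_0}\|w\|.$$
By linearity and density, $\mathbb E_Fg^nz\to0$ for every $z\in X'$. If $gz=z$, then $\mathbb E_Fz=0$ for all $F$, and so $z=0$.

Now let $K$ be a finitely generated subgroup of $G'$ fixing $z\neq0$. We have shown that each element of $K$ fixes a vertex. So $K$ fixes a vertex, and after a conjugation $K\subset G$. If $z\in X$, then $K$ is finite by (A3) for $(X,G)$. Otherwise, by Lemma 2.6 and (3.2), the neighbours $i$ of $o$ with maximal $\|\pi_iz\|$ form a finite non-empty $K$-invariant set. The stabilizers of edges are finite, so $K$ is finite. This proves (A3). $\square$

### 3.3 Extensions along planes and limits of extensions

**Proposition 3.5.** *Let $(X,G)$ be admissible and let $\mathcal A$ be a $G$-invariant set of planes in $X$. For $P\in\mathcal A$, put $V_P:=P$ and $E_P:=\langle1,\xi_P\rangle$, where $\xi_P$ is the coordinate on a copy of $[-1,1]$ with the uniform measure. Let $X'$ be the corresponding free extension. Then the formula $g(\xi_Pv):=\xi_{gP}\,gv$ makes $(X',G)$ an extension of $(X,G)$.*

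*Proof.* The group $G$ acts isometrically on $L^p([-1,1]^{\mathcal A};X)$ by permuting the coordinates and acting on the values. This action restricts to the stated one on $X'$. It commutes with $\pi$ and satisfies $g\pi_P=\pi_{gP}g$. Only (A3) remains to be checked, and only for $z\notin X$.

By Lemma 2.6, the planes $P$ with maximal $\|\pi_Pz\|$ form a finite non-empty $G_z$-invariant set. A subgroup of finite index in $G_z$ preserves one such $P$, and it fixes $\pi_Pz=\xi_Pv$, where $0\neq v\in P$. This subgroup lies in the finite group $G_v$. Thus $G_z$ is finite. $\square$

Let $\lambda$ be a limit ordinal. Consider admissible pairs $(X_\alpha,G_\alpha)$, $\alpha<\lambda$, where each successor term arises from the preceding one by finitely many extensions. All $X_\alpha$ are spaces of functions on the product of all probability spaces that have been used. The *limit* $(X_\lambda,G_\lambda)$ consists of the closure of $\bigcup X_\alpha$ and of the group $\bigcup G_\alpha$. We assume that the terms at limit ordinals below $\lambda$ are limits in this sense.

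**Proposition 3.6.** *The pair $(X_\lambda,G_\lambda)$ is admissible. For a plane $P\subset X_\alpha$, the space $S_{X_\lambda}(P)$ is the closure of $\bigcup_{\alpha\le\beta<\lambda}S_{X_\beta}(P)$.*

*Proof.* The space $X_\lambda$ is non-vanishing by Lemma 2.2, applied to the initial space and to all the spaces $E_i$ used in the chain. Conditions (A1) and (A2) pass to the union.

Let $\pi^\beta$ be the integration over the variables added after the stage $\beta$. By (E1) and transfinite induction, $\pi^\beta$ projects $X_\lambda$ onto $X_\beta$ and commutes with $G_\beta$. Moreover, $\pi^\beta z\to z$ as $\beta\to\lambda$. A finitely generated subgroup fixing $z\ne0$ lies in $G_\beta$ and fixes $\pi^\beta z\neq0$ for large $\beta$. So it is finite, and (A3) holds.

Finally, $(u,w)\in S_{X_\lambda}(P)$ implies $(\pi^\beta u,\pi^\beta w)\in S_{X_\beta}(P)$ for $\beta\geq\alpha$. This gives the second claim. $\square$

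## 4 Transitive Banach spaces with prescribed stabilizers

In this section, we prove Theorem 1.3. Iterating Proposition 3.4 produces a transitive group with stabilizer $H$, but the space could have further isometries. We exclude them by making $\kappa_X$ large on some planes and small on others.

### 4.1 The construction

We construct a chain of admissible pairs $(X_\alpha,G_\alpha)$, $\alpha<\mathfrak c$, and increasing sets $\mathcal A_\alpha$, $\mathcal B_\alpha$ of planes in $X_\alpha$ such that:

- (C1) The sets $\mathcal A_\alpha$ and $\mathcal B_\alpha$ are $G_\alpha$-invariant, and no member of $\mathcal A_\alpha$ is parallel to a member of $\mathcal B_\alpha$.
- (C2) The cardinals $\operatorname{dens}X_\alpha$, $|G_\alpha|$, $|\mathcal A_\alpha|$ and $|\mathcal B_\alpha|$ are at most $|\alpha|+\aleph_0<\mathfrak c$.

We start with the pair $(X_0,G_0)$ from Example 3.2. We choose planes $P_0,P_1\subset X_0$ in different $G_0$-orbits, and we let $\mathcal B_0$ and $\mathcal A_0$ be the orbits of $P_0$ and $P_1$, respectively. Distinct planes in $X_0$ are not parallel, so (C1) holds. At limit ordinals, we take the limit of the pairs and the unions of the sets of planes.

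A *task* in $X_\beta$ is either a unit vector of $X_\beta$, or an injective linear map $L\colon Z\to X_\beta$ defined on a finite-dimensional subspace $Z\subset X_\beta$. By (C2), there are $\mathfrak c$ tasks in $X_\beta$, and we enumerate them as soon as $X_\beta$ is constructed.

We split $\mathfrak c$ into sets $I_{\beta\gamma}$ of cardinality $\mathfrak c$, indexed by $\beta,\gamma<\mathfrak c$. At a stage $\alpha\in I_{\beta\gamma}$, we treat the $\gamma$th task in $X_\beta$ if $\beta\le\alpha$, and no task otherwise. Each $I_{\beta\gamma}$ is unbounded, so each task is treated. We proceed as follows.

1. If the task is a vector $x\notin G_\alpha e$, we pass to the extension $(X',G')$ from Proposition 3.4. We replace $\mathcal A_\alpha$ and $\mathcal B_\alpha$ by the sets of all $G'$-translates of their members.
2. If the task is a map $L\colon Z\to X_\alpha$, we look for a plane $P\subset Z$ such that
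$$LP\not\parallel gP\ \ (g\in G_\alpha),\qquad P\not\parallel Q\ \ (Q\in\mathcal B_\alpha),\qquad LP\not\parallel Q\ \ (Q\in\mathcal A_\alpha).\tag{4.1}$$
If there is one, we add its orbit to $\mathcal A_\alpha$ and the orbit of $LP$ to $\mathcal B_\alpha$.
3. In all other cases, we change nothing.

We denote the resulting sets of planes by $\mathcal A_{\alpha+1}$ and $\mathcal B_{\alpha+1}$. In every case, we then apply Proposition 3.5 to the current pair and the set $\mathcal A_{\alpha+1}$. The result is $(X_{\alpha+1},G_{\alpha+1})$.

Condition (C2) is preserved. In the second case, (C1) follows from (4.1) and Proposition 2.4. In the first case, suppose $gP\parallel g'Q$ for $P\in\mathcal A_\alpha$, $Q\in\mathcal B_\alpha$ and $g,g'\in G'$. Then $P\parallel g^{-1}g'Q$, so $g^{-1}g'\in G_\alpha$ by (E2). This contradicts (C1) at the stage $\alpha$.

Let $(X,G)$ be the limit of the whole chain, and put $\mathcal A:=\bigcup\mathcal A_\alpha$ and $\mathcal B:=\bigcup\mathcal B_\alpha$. The cofinality of $\mathfrak c$ is uncountable, so $\bigcup X_\alpha$ is already closed and equals $X$.

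**Proposition 4.1.** *The pair $(X,G)$ has the following properties:*

1. *The group $G$ acts transitively on the unit sphere, and $G_e=H$.*
2. *We have $\kappa_X(P)=\operatorname{dens}X=\mathfrak c$ for $P\in\mathcal A$, and $\kappa_X(P)<\mathfrak c$ for $P\in\mathcal B$.*
3. *For each $g\in G$, the plane $gP_0$ is parallel only to itself.*
4. *If $g\in G$ and $gP_0=P_0$, then $g\in G_0$.*

*Proof.* Each unit vector has been treated as a task and $(X,G)$ is admissible. This gives Claim (1).

Let $P\in\mathcal A$ have a basis $x,y$. At all sufficiently late stages, a new variable $\xi_P$ contributes the element $(\xi_Px,\xi_Py)$ to $S_X(P)$. These variables are independent and identically distributed, so we obtain $\mathfrak c$ elements at the same positive distance from each other. On the other hand, $\operatorname{dens}X\le\mathfrak c$ by (C2).

If $P\in\mathcal B_\alpha$, then $P$ is parallel to no member of $\mathcal A$. Lemma 2.6 and Proposition 3.6 give $S_X(P)=S_{X_\alpha}(P)$ by induction, which completes the proof of Claim (2). In particular, $S_X(P_0)=S_{X_0}(P_0)$ is one-dimensional, and Claim (3) follows from Proposition 2.4.

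Claim (4) follows from (E2), applied to the extension in which an element $g\notin G_0$ first appears. $\square$

### 4.2 The characterization of isometries

**Proposition 4.2.** *Each linear isometry $T$ of $X$ is given by an element of $G$.*

*Proof.* Let $Z\supset X_0$ be a finite-dimensional subspace of $X$. The map $L:=T|_Z$ was treated as a task at some stage $\alpha$. No plane $P\subset Z$ satisfied (4.1), since otherwise one such plane would have $\kappa_X(TP)<\mathfrak c=\kappa_X(P)$, contrary to Proposition 2.4.

Let us write $D(x,y;x',y')$ for the linear dependence of the four products in (2.2). It holds automatically if $x,y$ are dependent. We choose a basis $x_Q,y_Q$ of each $Q\in\mathcal A_\alpha\cup\mathcal B_\alpha$. Then every $(x,y)\in Z^2$ satisfies one of the conditions
$$\begin{aligned}
&D(Tx,Ty;gx,gy),&&g\in G_\alpha,\\
&D(x,y;x_Q,y_Q),&&Q\in\mathcal B_\alpha,\\
&D(Tx,Ty;x_Q,y_Q),&&Q\in\mathcal A_\alpha.
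\end{aligned}$$
In each condition, the four products lie in a fixed finite-dimensional space of functions and depend polynomially on $(x,y)$. So each condition defines an algebraic subset of $Z^2$.

Fewer than $\mathfrak c$ proper algebraic subsets cannot cover $Z^2$. Indeed, choose a non-zero polynomial vanishing on each of them. All their coefficients generate a field of cardinality less than $\mathfrak c$, and there is a point whose coordinates are algebraically independent over this field. Therefore one of the conditions holds on the whole of $Z^2$.

If it were of the second or of the third kind, all planes in $Z$ would be parallel to each other. This contradicts Claim (3) of Proposition 4.1, because $P_0\subset Z$ and $\dim Z\geq3$. So there is $g_Z\in G$ such that $TP\parallel g_ZP$ for all planes $P\subset Z$. In particular, $g_ZP_0=TP_0$.

By Claim (4) of Proposition 4.1, only finitely many $g\in G$ satisfy $gP_0=TP_0$. One of them satisfies $TP\parallel gP$ for all planes $P\subset X$. Otherwise, we could choose $Z$ containing a violating plane for each of them. For this $g$, Claim (3) of Proposition 4.1 shows that $g^{-1}T$ preserves each plane $hP_0$, $h\in G$.

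Let $x\in X$ be a unit vector. Choose unit vectors $y,y'\in P_0$ in different $G_0$-orbits, and choose $h,h'\in G$ with $hy=h'y'=x$. The planes $hP_0$ and $h'P_0$ are different by Claim (4) of Proposition 4.1, so they intersect in $\mathbb Rx$. Thus $g^{-1}T$ preserves every one-dimensional subspace. It is therefore a scalar, and $T=\pm g$. $\square$

*Proof of Theorem 1.3.* The kernel of the action of $G$ lies in $G_e=H$, and $H$ acts faithfully on $X_0$. So $G$ is the group of all linear isometries of $X$ by Proposition 4.2. The theorem follows from Claims (1) and (2) of Proposition 4.1. $\square$

## 5 Geometric properties of spaces whose reflections fix a line

In this section, we prove the implication (1)$\Rightarrow$(2) of Theorem 1.6. We assume throughout that $M$ is two-point homogeneous, satisfies the unique reflection axiom, and has a reflection whose fixed set is a line.

### 5.1 Mirrors and perpendiculars

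We call the fixed sets of reflections *mirrors*, and we write $\sigma_\ell$ for the reflection with mirror $\ell$. Reflections are involutions by the axiom. A line contains pairs of points at every distance, so all reflections are conjugate and all mirrors are lines.

Any two distinct points lie on exactly one mirror. In particular, $M$ is geodesic. The isometry group acts transitively on the mirrors parametrized by arc length, with stabilizers of order two.

**Definition 5.1.** A mirror $n\ne\ell$ is a *perpendicular* to the mirror $\ell$ at $m$ if $m\in n\cap\ell$ and $\sigma_\ell(n)=n$.

**Lemma 5.2.** *Let $\ell$ be a mirror. Then:*

1. *Each $z\notin\ell$ lies on exactly one perpendicular to $\ell$.*
2. *If $n$ is a perpendicular to $\ell$ at $m$, then $\sigma_n$ preserves $\ell$ and reverses it about $m$.*
3. *There are one or two perpendiculars to $\ell$ at each point of $\ell$.*

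*Proof.* The mirror through $z$ and $\sigma_\ell z$ is the only $\sigma_\ell$-invariant mirror through $z$. The midpoint of $z$ and $\sigma_\ell z$ on this line is fixed by $\sigma_\ell$, so it lies on $\ell$. This proves Claim (1).

If $\sigma_\ell(n)=n$, then $\sigma_\ell$ and $\sigma_n$ commute. So $\sigma_n$ preserves $\ell$, and its only fixed point there is $m$. This proves Claim (2).

Only two isometries reverse $\ell$ about $m$, so there are at most two perpendiculars at $m$. Since $M\neq\ell$, there is a perpendicular at some point of $\ell$, and by homogeneity at each point. $\square$

The point where the perpendicular through $z$ meets $\ell$ is the *foot* of $z$ on $\ell$. A point of $\ell$ is its own foot. We parametrize $\ell$ by arc length, denote the foot of $z$ by $\ell(t(z))$, and put
$$f_z(s):=d(z,\ell(s)),\qquad h(z):=f_z(t(z)).$$
The function $f_z$ tends to infinity as $|s|\to\infty$, and it is symmetric about $t(z)$ by Lemma 5.2. Moreover,
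$$2f_z(s)=d(z,\ell(s))+d(\ell(s),\sigma_\ell z)\geq d(z,\sigma_\ell z)=2h(z).$$
So $h$ is the distance from $\ell$, and it is continuous.

The function $t$ is continuous as well. Indeed, if $z_j\to z$, then the numbers $t(z_j)$ are bounded, and each of their limit points is a centre of symmetry of $f_z$. A function tending to infinity has only one such centre.

Finally, each fibre of the map $(t,h)\colon M\to\mathbb R^2$ has at most four points by Lemma 5.2.

### 5.2 The uniqueness of nearest points

**Lemma 5.3.** *The foot of $z$ is the only point of $\ell$ nearest to $z$.*

*Proof.* Let $m$ be the foot of $z$, and suppose that $y\ne m$ is another nearest point. Then $z\notin\ell$. Let $z'$ move from $z$ to $y$ along their mirror. The distance from $z$ to the foot of $z'$ is at most $d(z,z')+d(z',y)=h(z)$. By the continuity of $t$, the whole segment $J\subset\ell$ between $m$ and $y$ consists of points nearest to $z$.

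For $r\geq h(z)$, let $z_r$ be the point at distance $r$ from $m$ on the ray of the perpendicular that contains $z$. Then $h(z_r)=r$, and the triangle inequality shows that $J$ lies in the sphere of radius $r$ about $z_r$.

Let $S_r$ be the sphere of radius $r$ about $o:=\ell(0)$. For each $q\in S_r$, choose an isometry mapping $(z_r,m)$ to $(o,q)$. It maps $\ell$ to a mirror that has a segment in $S_r$ and on which $q$ is the foot of $o$. In particular, $S_r$ is uncountable, and different points $q$ give different mirrors.

Put $R:=\{w\in M: t(w)\in\mathbb Q\text{ or }h(w)\in\mathbb Q\}$. The continuous map $(t,h)$ is not constant on any segment, so each segment contains two points of $R$. Two points determine a mirror. Hence $R\cap S_r$ is uncountable for every $r\geq h(z)$.

We now show that $R\cap S_r$ is countable for almost every $r$, which is a contradiction. By Banach's indicatrix theorem [2], almost all level sets of a Lipschitz function $\mathbb R\to\mathbb R$ are countable.

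The points $w$ with $t(w)\in\mathbb Q$ lie on countably many perpendiculars, and $d(o,\cdot)$ is Lipschitz along each of them. So almost every $S_r$ contains only countably many such points.

Suppose $h(w)\in\mathbb Q$. An isometry translating $\ell$ by $-t(w)$ maps $w$ to one of the countably many points $w'$ with $t(w')=0$ and $h(w')\in\mathbb Q$. We have $d(o,w)=f_{w'}(-t(w))$. For almost every $r$, the condition $d(o,w)=r$ thus leaves only countably many values of $t(w)$, and hence only countably many points $w$. $\square$

**Proposition 5.4.** *Let $y\neq y'$ be points of a mirror $\ell$ and let $m$ be their midpoint on $\ell$. Each point $z$ with $d(z,y)=d(z,y')$ lies on a perpendicular to $\ell$ at $m$. In particular, some reflection fixes $z$ and interchanges $y$ and $y'$.*

*Proof.* This is clear for $z\in\ell$, so let $z\notin\ell$. We first show that $t(z)$ is the only local minimum of $f_z$.

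Suppose $f_z(s)\geq f_z(s_0)$ for $|s-s_0|\le2\varepsilon$, where $0<\varepsilon<f_z(s_0)$. Let $z'$ be the point at distance $\varepsilon$ from $\ell(s_0)$ on the segment of the mirror joining $\ell(s_0)$ to $z$. Then
$$f_{z'}(s)\geq f_z(s)-d(z,z')\geq\varepsilon\quad\text{for }|s-s_0|\le2\varepsilon,$$
and $f_{z'}(s)\geq|s-s_0|-\varepsilon>\varepsilon$ for all other $s$. By Lemma 5.3, the point $\ell(s_0)$ is the foot of $z'$. So the mirror through $\ell(s_0)$, $z'$ and $z$ is a perpendicular, and $s_0=t(z)$.

If $t(z)<a<b$ and $f_z(a)\geq f_z(b)$, then $f_z$ attains its minimum over $[a,\infty)$ at an interior point, which we have excluded. Together with Lemma 5.3 and the symmetry of $f_z$, this shows that $f_z(s)$ is a strictly increasing function of $|s-t(z)|$. Therefore the foot of $z$ is $m$. The last claim follows from Lemma 5.2. $\square$

### 5.3 The uniqueness of perpendiculars and three-point homogeneity

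**Proposition 5.5.** *There is exactly one perpendicular to a mirror $\ell$ at each $m\in\ell$.*

*Proof.* Suppose there are two, $n_1$ and $n_2$. Then the isometries preserving $\ell$ and $m$ are exactly $\mathrm{id}$, $\sigma_\ell$, $\sigma_{n_1}$ and $\sigma_{n_2}=\sigma_\ell\sigma_{n_1}$. Let $K$ be the stabilizer of $m$. Assume that $k\in K$ is neither the identity nor a reflection.

Let $\sigma\in K$ be any reflection and let $y\ne m$ be a point of its mirror. Then $ky\neq y$ by the axiom. By Proposition 5.4, there is a reflection $\rho\in K$ interchanging $y$ and $ky$. The isometry $\rho k$ fixes $m$ and $y$, and it is not the identity. Hence $k=\rho\sigma$, and so $\sigma k\sigma=k^{-1}$.

We apply this to $\sigma_\ell$, to $\sigma_{n_1}$ and to their product $\sigma_{n_2}$. The product both commutes with $k$ and inverts it, so $k=k^{-1}$. Then $k$ commutes with $\sigma_\ell$ and preserves $\ell$. So $k$ is one of the four isometries above, contrary to our assumption.

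Thus all non-trivial elements of $K$ are involutions, and $K$ is abelian. Consequently, $K$ preserves $\ell$. But some element of $K$ maps $\ell$ to $n_1$ by two-point homogeneity, which is a contradiction. $\square$

*Proof of Theorem 1.6.* Assume Condition (1). We have seen that $M$ is geodesic. Consider two triples of points with the same mutual distances. By two-point homogeneity, we may assume that they are $(z_1,z_2,y)$ and $(z_1,z_2,y')$, and there is nothing to prove if $y=y'$.

Otherwise, let $\ell$ be the mirror through $y$ and $y'$. By Propositions 5.4 and 5.5, both $z_1$ and $z_2$ lie on the unique perpendicular to $\ell$ at the midpoint of $y$ and $y'$. The reflection in this perpendicular maps the first triple to the second. This proves Condition (2), and the remaining implications were explained in Section 1. $\square$
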